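\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\hull}{\mathsf{H}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newenvironment{restated}[1]{\par\medskip\noindent{\bfseries Proposition~\ref{#1}.}\itshape}{\par\medskip}

\begin{document}

\title{From Borel Languages of Finite Index to Deterministic Parity Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A Myhill--Nerode Theorem for Infinite Words}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
An automaton with advice reads its input together with a fixed infinite word. On finite inputs, the power of these automata is described by a variant of the Myhill--Nerode theorem. On infinite inputs that theorem fails, even without advice. We associate syntactic equivalences with every language of infinite words, by exchanging infinitely many blocks of letters at once. We prove that a language is recognized by a parity automaton with advice if and only if it is Borel and all these equivalences have finite index. It is $\omega$-regular if and only if it also has finitely many quotients. In particular, advice never helps to recognize a prefix-independent language. The automaton we construct is single exponential in the index. We show that an exponential blow-up is unavoidable and that none of the hypotheses can be dropped.
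\end{abstract}

\section{Introduction}

Automata with advice have their roots in the work of Elgot and Rabin on monadic second-order logic (MSO) over $(\N,<)$ with additional unary predicates \cite{ER66}. Such an automaton has finitely many states, but its transition table may change with time in an arbitrary way. On infinite words these automata recognize exactly the languages definable in MSO with set parameters. They appear in decidability results for expansions of $(\N,<)$ \cite{CT02,RT06}, in automatic presentations of structures \cite{AGR17}, and as a means of comparing the complexity of infinite words \cite{Dou18}.

Which languages can be recognized with some advice? For finite words the answer is due to Kruckman, Rubin, Sheridan and Zax \cite{KRSZ12}: the number of Nerode classes among the words of length $t$ must be bounded independently of $t$. They also treat finite trees, and Fijalkow and Paperman give further descriptions for finite words \cite{FP17}. We know of no characterization for infinite words.

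The difficulty is that on infinite words the Myhill--Nerode theorem already fails without advice (see \cite{MS97}). Staiger showed that finitely many quotients guarantee $\omega$-regularity for languages that are both $F_\sigma$ and $G_\delta$ \cite{Sta83}. However, the $G_\delta$ language
\[
L_{\mathrm{unb}}=\{a^{n_0}ba^{n_1}b\cdots \mid \limsup n_i=\infty\}
\]
is not $\omega$-regular, although it has a single quotient and its Arnold congruence \cite{Arn85} has finite index. The classical characterizations therefore require one finite congruence on finite words that also respects infinite products \cite{Buc62,Arn85,PP04}. As Boja\'nczyk {\em et al.} stress \cite{BKSZ20}, an arbitrary language need not have a coarsest congruence respecting infinite products. Such congruences also ignore positions, so they cannot account for advice.

In this paper we prove a Myhill--Nerode theorem for infinite words, with and without advice. Cut the positions into finite blocks. Call two words equivalent if, on most blocks, the content of one can be substituted for the content of the other, in any context and in infinitely many blocks at once, without affecting membership. Here ``most'' refers to an ultrafilter. We show that \emph{a language is recognized by a deterministic parity automaton (DPA) with advice if and only if it is Borel and each of these equivalences has finitely many classes}.

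The theorem also has a reading without ultrafilters. Give each block to a player, who sends a single message to a referee. A Borel language is regular with advice if and only if, for every choice of blocks, a finite set of messages lets the referee decide membership. (For two-party characterizations of regularity on finite words, see \cite{YBLS26}.) The protocols for different choices of blocks may be unrelated, no common bound on their size is assumed, and the referee is unrestricted.

The proof decomposes the language into a decreasing chain of co-B\"uchi languages. The chain resembles Hausdorff's difference chains (see \cite{Kec95}) and the chain that Ehlers and Schewe attach to an $\omega$-regular language \cite{ES22}. In their setting an automaton is given, whereas here the main task is to show that the members of the chain have automata at all. For this we combine a pigeonhole argument with tools from descriptive set theory \cite{Sol94,Tal80,Tod96}.

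In the second part of the paper we remove the advice: \emph{a language is $\omega$-regular if and only if it is Borel, has finite index in the above sense, and has finitely many quotients}. Unlike Staiger's criterion, this one applies at every Borel level. It follows that a prefix-independent language definable in MSO with parameters is definable without them. In the last part we show that each hypothesis is needed.

\paragraph{{\bf Structure of the paper}}
Section~2 fixes notation. Section~3 defines the equivalences, constructs the DPA and bounds its size. Section~4 eliminates the advice, Section~5 gives the counterexamples, and Section~6 concludes. The three longest proofs are in the appendices.

\section{Preliminaries}

\paragraph{{\bf Words and segments}}
Let $\Sigma$ be a finite alphabet. A \emph{word} is a map $x:\N\to\Sigma$, unless we call it finite, and a \emph{language} is a subset of $\Sigma^\omega$. An \emph{interval} is a finite non-empty set $[s,t)\subseteq\N$. We write $I<I'$ if $I$ ends before $I'$ starts. A \emph{factorization} is a partition of $\N$ into intervals, called \emph{blocks}.

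A \emph{segment} is a map from an interval to $\Sigma$, so a segment remembers its position. Its \emph{subsegments} are its restrictions to subintervals. We write $x[I]$ for the restriction of $x$ to $I$, and say that $x$ \emph{contains} the segment $x[I]$.

The \emph{quotient} of $L$ by a finite word $p$ is $p^{-1}L=\{y\mid py\in L\}$. We call $L$ a \emph{tail language} if $p^{-1}L$ depends only on $|p|$, and \emph{prefix-independent} if $p^{-1}L=L$ for all $p$.

\paragraph{{\bf Automata with advice}}
A \emph{DPA with advice} consists of a finite set $Q$ of states, an initial state, a number $d$, and for every $t\in\N$ maps $\delta_t:Q\times\Sigma\to Q$ and $c_t:Q\times\Sigma\to\{1,\dots,d\}$. At position $t$ it moves according to $\delta_t$ and emits a \emph{color} according to $c_t$. It accepts if the least color emitted infinitely often is even. The languages of these automata are called \emph{regular with advice}.

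There are finitely many possible pairs $(\delta_t,c_t)$, so their sequence is a word over a finite alphabet, the \emph{advice}. Thus the automaton is an ordinary DPA that reads its input together with a fixed word. By the theorems of B\"uchi and McNaughton (see \cite{PP04}), a language is regular with advice iff it is definable in MSO with finitely many arbitrary unary predicates. If the advice is ultimately periodic, the language is $\omega$-regular.

We may let the set of states depend on $t$, provided its size is bounded. A \emph{co-B\"uchi automaton with advice} is a deterministic automaton of the same kind in which some transitions are \emph{resets}. It accepts if it takes finitely many resets.

\paragraph{{\bf Topology and ultrafilters}}
We give $\Sigma^\omega$ the product topology. A language that is regular with advice is a Boolean combination of $F_\sigma$ sets, hence Borel. A \emph{portion} of a closed set $K$ is a non-empty set of the form $K\cap p\Sigma^\omega$. We use two standard facts \cite{Kec95}.
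\begin{itemize}
\item[(T1)] Every non-empty Borel set is a continuous image of $\N^\N$.
\item[(T2)] If $L$ is Borel and $K$ is closed and non-empty, then $K$ has a portion in which $L$ is meagre or comeagre.
\end{itemize}
Ultrafilters may be principal. If $\cU$ is an ultrafilter on $F$, the \emph{$\cU$-limit} of a map from $F$ to a finite set is the unique value whose preimage belongs to $\cU$.

\section{From Finite Index to DPA}

\subsection{Nerode equivalences and their index}

\paragraph{{\bf Nerode equivalences}}
Fix a language $L$. Let $F$ be a factorization and $J\subseteq F$. Two words $x,y$ are \emph{interchangeable on $J$} if $z\in L\Leftrightarrow z'\in L$ holds for all words $z,z'$ such that every block $I$ satisfies
\[
z[I]=z'[I]\qquad\text{or}\qquad \big(I\in J,\ \ z[I]=x[I],\ \ z'[I]=y[I]\big).
\]
For fixed $J$ this is an equivalence relation: a substitution of $w$ for $x$ can be made in two steps through $y$. It becomes coarser when $J$ shrinks. So every ultrafilter $\cU$ on $F$ yields an equivalence relation on $\Sigma^\omega$, the \emph{Nerode equivalence}
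\[
x\equiv_{F,\cU}y\quad\text{iff}\quad x\text{ and }y\text{ are interchangeable on some }J\in\cU .
\]
If $\cU$ is principal at the first block $[0,t)$, then $x\equiv_{F,\cU}y$ says that the prefixes of length $t$ of $x$ and $y$ give the same quotient. This is the analogue of the relation used in \cite{KRSZ12}.

We say that $L$ has \emph{finite index} if each $\equiv_{F,\cU}$ has finitely many classes. The supremum of these numbers is denoted by $\ind(L)$. A priori it may be $\infty$ even if $L$ has finite index.

\paragraph{{\bf Protocols}}
A \emph{finite protocol} for $L$ on $F$ assigns a \emph{message} from a finite set to each segment whose domain is a block, in such a way that membership of $x$ in $L$ is determined by the sequence of messages of the segments $x[I]$, $I\in F$.

\begin{example}\label{ex:running}
Let $\Sigma=\{a,b,c\}$ and let $P\subseteq\N$ be infinite. Let $L_P$ consist of the words that have infinitely many $a$'s and finitely many $b$'s at positions of $P$. On any factorization three messages suffice. A block reports $b$ if it has a $b$ at a position of $P$, otherwise $a$ if it has an $a$ at a position of $P$, and otherwise $c$.
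\end{example}

\begin{lemma}\label{lem:easy}
If a DPA with advice with $n$ states and $d$ colors recognizes $L$, then $L$ has a protocol with $(nd)^n$ messages on every factorization. If $L$ has a protocol with $k$ messages on $F$, then every $\equiv_{F,\cU}$ has at most $k$ classes.
\end{lemma}
\begin{proof}
Let the message of a segment list, for each state, the state reached and the least color emitted when the segment is read from that state at its own position. The messages determine the least color of the run in each block, and hence acceptance.

For the second claim, suppose that the messages of $x$ and $y$ have the same $\cU$-limit. Then they coincide on some $J\in\cU$. Substitutions on $J$ change no message, so $x\equiv_{F,\cU}y$. \qed
\end{proof}

\paragraph{{\bf Harmless families}}
Consider intervals $I_0<I_1<\cdots$ and a family $\Pi=(u_j,v_j)_{j\in\N}$ of pairs of segments with domain $I_j$. Two words $z,z'$ are \emph{$\Pi$-related} if they agree outside these intervals and, for every $j$, either $z[I_j]=z'[I_j]$ or $\{z[I_j],z'[I_j]\}=\{u_j,v_j\}$. The family is \emph{harmless} if $\Pi$-related words are both in $L$ or both outside $L$. Infinite subfamilies of a harmless family are harmless.

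The next lemma is the pigeonhole principle through which we use finite index. When we apply it and specify only some of the segments $u_{j,a}$, the others are arbitrary.

\begin{lemma}\label{lem:pair}
Let $L$ have finite index. Let $I_0<I_1<\cdots$ be intervals, and for all $j,a\in\N$ let $u_{j,a}$ be a segment with domain $I_j$. There are a number $k\le\ind(L)$ and indices $a_j<b_j\le k$ such that $(u_{j,a_j},u_{j,b_j})_{j\in\N}$ is harmless.
\end{lemma}
\begin{proof}
Add the gaps to the intervals to obtain a factorization $F$, and choose words $x_a$ with $x_a[I_j]=u_{j,a}$ for all $j$. Let $\mathcal J$ consist of the sets $J\subseteq F$ on which $x_a$ and $x_b$ are interchangeable for some natural numbers $a<b\le\ind(L)$. By finite index, every ultrafilter on $F$ contains a member of $\mathcal J$. Hence finitely many members of $\mathcal J$ cover $F$: otherwise some ultrafilter would contain all their complements.

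Since $\mathcal J$ is closed under subsets, we obtain a finite partition of $F$ with a pair $(a,b)$ attached to each part. Let $(a_j,b_j)$ be the pair of the part containing $I_j$, and let $k$ be the largest index used. Two words related by the resulting family are connected by finitely many substitutions, namely one for each part and each direction. Each of them preserves membership in $L$. \qed
\end{proof}

\subsection{Obstructions and hulls}\label{sec:hull}

Throughout this subsection $L$ has finite index. A set $A\subseteq\Sigma^\omega$ is \emph{compatible} if, for every harmless $\Pi$, any two $\Pi$-related words are both in $A$ or both outside $A$. The compatible sets form a Boolean algebra that contains $L$.

\paragraph{{\bf Obstructions}}
An \emph{obstruction} for a set $A$ is an infinite set of segments with pairwise disjoint domains, of which each word of $A$ contains only finitely many. An infinite subset of an obstruction is an obstruction. So is the result of enlarging its members, as long as the domains stay disjoint.

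The \emph{hull} $\hull(A)$ is the set of words that contain only finitely many members of each obstruction for $A$. Equivalently, $x\notin\hull(A)$ iff some obstruction for $A$ consists of segments of $x$. The operator $\hull$ is monotone, $A\subseteq\hull(A)$, and $\hull(\emptyset)=\emptyset$. The sets $A$ and $\hull(A)$ have the same obstructions, so $\hull(\hull(A))=\hull(A)$.

\begin{lemma}\label{lem:transfer}
Let $A$ be compatible.
\begin{itemize}
\item[(i)] If $(u_j,v_j)_j$ is harmless, then $\{u_j\}_j$ is an obstruction for $A$ iff $\{v_j\}_j$ is.
\item[(ii)] $\hull(A)$ is compatible.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If a word of $A$ contains infinitely many $v_j$, replacing them by the corresponding $u_j$ gives a word of $A$ that contains infinitely many $u_j$. The converse is symmetric.

(ii) Let $\Pi$ be harmless, let $z,z'$ be $\Pi$-related, and suppose $z\notin\hull(A)$. Take an obstruction consisting of segments of $z$. Enlarge each of them within $z$ so that its domain includes every interval of $\Pi$ that it meets, and keep infinitely many with disjoint domains $D_0<D_1<\cdots$. The family $(z[D_i],z'[D_i])_i$ is harmless, because the words it relates are $\Pi$-related. By (i), the segments $z'[D_i]$ form an obstruction, so $z'\notin\hull(A)$. \qed
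\end{proof}

\paragraph{{\bf Safe sets}}
Being an obstruction is a property of an infinite set, and no single segment has any influence on it. An automaton, in contrast, has to judge segments one at a time. A \emph{safe set} for $A$ is a set $S$ of segments, closed under subsegments, such that
\begin{itemize}
\item[(S1)] for every $x\in A$ there is an $s$ such that all segments of $x$ starting at or after $s$ belong to $S$;
\item[(S2)] no subset of $S$ is an obstruction for $A$.
\end{itemize}
Many simple languages have no safe set (see Section~\ref{sec:limits}). The following proposition is the heart of the paper. It is proved in Appendix~\ref{app:safe}.

\begin{proposition}\label{prop:safe}
Every compatible Borel set has a safe set.
\end{proposition}

Given a safe set $S$, let $K_s$ be the set of words all of whose segments starting at or after $s$ belong to $S$. The sets $K_0\subseteq K_1\subseteq\cdots$ are closed.

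\begin{lemma}\label{lem:safe}
Let $S$ be a safe set for $A$. An infinite set $B$ of segments with disjoint domains is an obstruction for $A$ iff $B\cap S$ is finite. Moreover, $\hull(A)=\bigcup_s K_s$.
\end{lemma}
\begin{proof}
If $B\cap S$ is finite, then $B$ is an obstruction by (S1). If $B$ is an obstruction, then $B\cap S$ is finite by (S2). Finally, a word lies in no $K_s$ iff it contains infinitely many disjoint segments outside $S$. By the first claim, this means that it is outside $\hull(A)$. \qed
\end{proof}

\paragraph{{\bf An automaton for the hull}}
To test membership in $K_s$, an automaton can maintain the quotient of $K_s$ by the prefix read so far. For a threshold $s_0$ and $t\ge s_0$, the quotients that can be needed at time $t$ are
\[
\cR_t=\{p^{-1}K_s\mid s_0\le s\le t,\ p\in\Sigma^t\}.
\]
We bound their number by means of a \emph{base}, in the sense of Esparza {\em et al.} \cite{EKRS17}: a family of languages such that every member of $\cR_t$ is a union of some of them. The proof is in Appendix~\ref{app:base}.

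\begin{proposition}\label{prop:base}
Let $S$ be a safe set for a compatible set. There is a number $\kappa\le\ind(L)$ such that, for every sufficiently large $s_0$ and all $t\ge s_0$, the family $\cR_t$ has a base of size at most $\kappa$. In particular, $|\cR_t|\le2^\kappa$.
\end{proposition}

The set $K_t$ does not constrain the first $t$ letters, so the \emph{start language} $K^t=p^{-1}K_t$ is the same for all $p\in\Sigma^t$. The automaton $\mathcal C_S$ idles until time $s_0$, when it enters the state $K^{s_0}$. Its states at time $t\ge s_0$ are the members of $\cR_t$. On a letter $a$ it moves from $R$ to $a^{-1}R$ if this set is non-empty. Otherwise it takes a reset to $K^{t+1}$.

\begin{lemma}\label{lem:cobuchi}
If $S$ is a safe set for a compatible set $A$, then $\mathcal C_S$ is a co-B\"uchi automaton with advice that has at most $2^\kappa$ states and recognizes $\hull(A)$.
\end{lemma}
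\begin{proof}
Suppose that the run on $x$ enters $K^s$ at time $s$ and takes no later reset. Then every prefix of $x$ extends to a word of the closed set $K_s$, so $x\in K_s$. Conversely, let $x\in K_s$. If a reset enters $K^t$ with $t\ge s$, then no further reset occurs, since $x\in K_t$. Now apply Lemma~\ref{lem:safe}. \qed
\end{proof}

Finally, $L$ and its complement cannot both be dense in a hull. This is a Baire category argument, given in Appendix~\ref{app:baire}.

\begin{proposition}\label{prop:baire}
Let $L$ be a Borel tail language, and let $Z=\hull(A)$ for a non-empty set $A$ that has a safe set. Then $\hull(Z\cap L)\neq Z$ or $\hull(Z\setminus L)\neq Z$.
\end{proposition}

\subsection{Construction of the DPA}\label{sec:dpa}

\paragraph{{\bf Tail languages}}
Let $L$ be a Borel tail language of finite index. Define
\[
Z_0=\Sigma^\omega,\qquad
Z_{i+1}=\begin{cases}\hull(Z_i\cap L)&\text{if $i$ is even,}\\ \hull(Z_i\setminus L)&\text{if $i$ is odd.}\end{cases}
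\]
By induction, using Lemma~\ref{lem:transfer}, Proposition~\ref{prop:safe} and Lemma~\ref{lem:cobuchi}, every $Z_i$ is compatible, Borel, and recognized by a co-B\"uchi automaton with advice. Since $\hull(Z_i)=Z_i$, the chain is decreasing. The difference $Z_i\setminus Z_{i+1}$ is disjoint from $L$ for even $i$ and included in $L$ for odd $i$.

\begin{example}
For the language $L_P$ of Example~\ref{ex:running}, the segments with no $b$ at a position of $P$ form a safe set. So $Z_1$ consists of the words with finitely many $b$'s on $P$. Next, $Z_2$ consists of the words that have $c$ at almost all positions of $P$, and $Z_3$ is empty.
\end{example}

\begin{lemma}\label{lem:chain}
There is a number $k\le\ind(L)$ such that $Z_{k+1}=\emptyset$.
\end{lemma}
\begin{proof}
We first show that $Z_{i+1}\neq Z_i$ whenever $i\ge1$ and $Z_i\ne\emptyset$. Let $L'$ be $L$ if $i$ is odd, and the complement of $L$ otherwise. Then $Z_i=\hull(Z_{i-1}\cap L')$, which implies $Z_{i-1}\cap L'=Z_i\cap L'$. Hence $\hull(Z_i\cap L')=Z_i$, and Proposition~\ref{prop:baire} gives $Z_{i+1}=\hull(Z_i\setminus L')\neq Z_i$.

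For every $a\in\N$ with $Z_{a+1}\neq\emptyset$ we can therefore choose $x_a\in Z_{a+1}\setminus Z_{a+2}$, and an obstruction $B_a$ for $Z_{a+2}$ consisting of segments of $x_a$. Choose $I_0<I_1<\cdots$ such that $x_a[I_j]$ has a subsegment in $B_a$ whenever $a\le j$ and $x_a$ is defined. Apply Lemma~\ref{lem:pair} to $u_{j,a}=x_a[I_j]$, obtaining $k$.

Suppose that $Z_{k+1}\ne\emptyset$. Then $x_0,\dots,x_k$ are all defined. Some pair $a<b\le k$ is selected for infinitely many $j\ge k$. For these $j$, the segments $x_a[I_j]$ form an obstruction for $Z_{a+2}$. By Lemma~\ref{lem:transfer}, so do the segments $x_b[I_j]$. This contradicts $x_b\in Z_{b+1}\subseteq Z_{a+2}$. \qed
\end{proof}

The DPA for $L$ runs the co-B\"uchi automata for $Z_1,\dots,Z_k$ in parallel. The color of a transition is the least $i$ such that the automaton for $Z_i$ resets, and $k+1$ if none of them does.

\begin{lemma}\label{lem:tail}
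This DPA with advice recognizes $L$.
\end{lemma}
\begin{proof}
On input $x$, the least color emitted infinitely often is the least $i$ with $x\notin Z_i$. Then $x\in Z_{i-1}\setminus Z_i$, so $x\in L$ iff $i$ is even. \qed
\end{proof}

\paragraph{{\bf Arbitrary languages}}
Now let $L$ be any Borel language of finite index. We turn it into a tail language by writing the current quotient next to each letter. Let $\cQ_t=\{p^{-1}L\mid p\in\Sigma^t\}$.

\begin{lemma}\label{lem:quot}
There is a number $n\le\ind(L)$ such that $|\cQ_t|\le n$ for all $t$.
\end{lemma}
\begin{proof}
Principal ultrafilters show that $|\cQ_t|\le\ind(L)$, so it suffices to prove that $|\cQ_t|$ is bounded. Suppose not. Given $s$ and $j$, choose $t>s$ with $|\cQ_t|>j\cdot|\Sigma|^s$. Then some $p\in\Sigma^s$ has $j+1$ extensions of length $t$ with distinct quotients. We thus find intervals $I_0<I_1<\cdots$ and segments $u_{j,0},\dots,u_{j,j}$ with domain $I_j$, such that exchanging any two of them changes the membership of some word. For $j\ge k$ this contradicts Lemma~\ref{lem:pair}. \qed
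\end{proof}

Let $Q=\{1,\dots,n\}$. Choose surjections $\nu_t:Q\to\cQ_t$ and maps $\delta_t:Q\times\Sigma\to Q$ with $\nu_{t+1}(\delta_t(q,a))=a^{-1}\nu_t(q)$. Let $\widehat L$ be the set of words $(a_0,q_0)(a_1,q_1)\cdots$ over $\Sigma\times Q$ such that, for almost all $t$,
\begin{equation}\label{eq:hat}
q_{t+1}=\delta_t(q_t,a_t)\qquad\text{and}\qquad a_ta_{t+1}\cdots\in\nu_t(q_t).
\end{equation}
If the first condition holds for all $t\ge t_0$, we call the word \emph{consistent from $t_0$}. In that case the second condition has the same truth value for all $t\ge t_0$. For $x\in\Sigma^\omega$, let $\widehat x$ be the annotation of $x$ that has $q_0=1$ and is consistent from $0$. Then $x\in L$ iff $\widehat x\in\widehat L$.

\begin{lemma}\label{lem:hat}
$\widehat L$ is a Borel tail language of finite index, and $\ind(\widehat L)\le(n^2+1)\,\ind(L)$.
\end{lemma}
\begin{proof}
The definition shows that $\widehat L$ is a Borel tail language. Define the \emph{type} of a segment with domain $[s,t)$ as the pair $(q_s,\delta_{t-1}(q_{t-1},a_{t-1}))$ if the first condition of (\ref{eq:hat}) holds inside the segment, and as $\bot$ otherwise.

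Fix $F$ and $\cU$. Consider two words over $\Sigma\times Q$ whose block types have the same $\cU$-limit and whose projections to $\Sigma$ are $\equiv_{F,\cU}$-equivalent for $L$. It suffices to show that they are equivalent for $\widehat L$. Choose $J\in\cU$ on which their types coincide and their projections are interchangeable. Let $z'$ arise from $z$ by substituting one of the two words for the other on some blocks of $J$.

The words $z$ and $z'$ have the same sequence of block types. So either neither is consistent from any point, and both are outside $\widehat L$, or both are consistent from the start $t$ of some block and carry the same state $q$ there. In the second case choose $p\in\Sigma^t$ with $p^{-1}L=\nu_t(q)$, and let $y,y'$ be the projections of the suffixes of $z,z'$ from position $t$. Then $z\in\widehat L$ iff $py\in L$, and $z'\in\widehat L$ iff $py'\in L$. By the choice of $J$ we have $py\in L$ iff $py'\in L$. \qed
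\end{proof}

\begin{theorem}\label{thm:main}
For every $L\subseteq\Sigma^\omega$ the following are equivalent:
\begin{itemize}
\item[(a)] $L$ is regular with advice;
\item[(b)] $L$ is Borel and has a finite protocol on every factorization;
\item[(c)] $L$ is Borel and has finite index.
\end{itemize}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:easy} gives (a)$\Rightarrow$(b)$\Rightarrow$(c). Assume (c). By Lemmas~\ref{lem:hat} and~\ref{lem:tail}, a DPA with advice recognizes $\widehat L$. A DPA for $L$ computes $\widehat x$ from $x$ with the maps $\delta_t$ and simulates that automaton on $\widehat x$. \qed
\end{proof}

In particular, a Borel language of finite index is a Boolean combination of $F_\sigma$ sets and satisfies $\ind(L)<\infty$.

\subsection{Complexity Analysis}

\subsubsection{Upper bound}
Let $L$ be Borel with $\ind(L)=k$. If $L$ is a tail language, the DPA is a product of at most $k$ automata with at most $2^k$ states each. So it has at most $2^{k^2}$ states and $k+1$ colors. In general $\ind(\widehat L)\le k^3+k$, which gives $2^{\mathcal O(k^6)}$ states and $\mathcal O(k^3)$ colors.

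\subsubsection{Lower bound}
On finite words, the number of states is linear in the number of classes \cite{KRSZ12}. On infinite words it can be exponential. The last step of the following proof is the usual lower bound argument for Muller languages (see \cite{CCF21}).

\begin{lemma}
For every $m$ there is an $\omega$-regular language $L_m$ with $\ind(L_m)\le3m+1$ such that every DPA with advice for $L_m$ has at least $2^m$ states.
\end{lemma}
\begin{proof}
Let $\Sigma_m=\{e,l_1,r_1,\dots,l_m,r_m\}$. Given a word, take the largest $i$ such that $l_i$ or $r_i$ occurs infinitely often. The word is in $L_m$ if both letters occur infinitely often, or if there is no such $i$. A block can report the largest $i$ appearing in it, if any, and which of $l_i,r_i$ appear. This protocol has $3m+1$ messages, so $\ind(L_m)\le 3m+1$.

Take a DPA with advice for $L_m$, viewed as an ordinary DPA with an advice track. The advice words with which it recognizes $L_m$ form a non-empty MSO-definable set, so one of them has the form $\beta\gamma^\omega$. Start in the state reached on $e^{|\beta|}$ with advice $\beta$. On a letter $a$, simulate $ae^{|\gamma|-1}$ with advice $\gamma$ and emit the least color seen. Padding with $e$ does not affect membership, so this is a DPA for $L_m$ with the same states and no advice.

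For DPAs without advice we use induction on $m$, the case $m=0$ being trivial. Discard unreachable states. Every remaining state recognizes the prefix-independent language $L_m$. Let $C_l$ be a bottom strongly connected component after deleting the $r_m$-transitions, and $C_r$ one after deleting the $l_m$-transitions instead. Restricted to $\Sigma_{m-1}$, each recognizes $L_{m-1}$, so each has at least $2^{m-1}$ states. A common state would lie on a cycle with $l_m$ but not $r_m$, and on a cycle with $r_m$ but not $l_m$. Both cycles have an odd least color, and hence so does their concatenation. But repeating that concatenation gives a word of $L_m$. Thus $C_l$ and $C_r$ are disjoint. \qed
\end{proof}

\section{From Advice to $\omega$-Regularity}

Theorem~\ref{thm:main} by itself gives no information about the advice. However, hulls are defined from the language alone, and by Lemma~\ref{lem:safe} a safe set is unique up to segments that start early. So they inherit the invariance of the language under shifts, and this makes the advice periodic.

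For $\pi\ge1$, call a set $A$ \emph{$\pi$-periodic} if $w^{-1}A=A$ for all finite words $w$ of length $\pi$. For a segment $u$, let $u^{+}$ be the segment moved $\pi$ positions to the right.

\begin{lemma}\label{lem:periodic}
Let $L$ have finite index, and let $A$ be a compatible, Borel and $\pi$-periodic set. Then $\hull(A)$ is $\pi$-periodic and $\omega$-regular.
\end{lemma}
\begin{proof}
For $|w|=\pi$, a word $y$ contains $u$ iff $wy$ contains $u^+$. So $B$ is an obstruction for $A$ iff $\{u^+\mid u\in B\}$ is. Since finitely many members of an obstruction can be discarded, $\hull(A)$ is $\pi$-periodic.

Let $S$ be a safe set for $A$. We claim that $u\in S\Leftrightarrow u^+\in S$ for all segments $u$ that start late enough. Otherwise there are infinitely many disjoint segments that all lie in $S$ while their shifts all lie outside $S$, or the other way round. By Lemma~\ref{lem:safe}, exactly one of these two sets of segments is an obstruction, which is impossible.

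Choose $s_0$ large enough for this claim and for Proposition~\ref{prop:base}. For $s\ge s_0$ and $|w|=\pi$ we get $w^{-1}K_{s+\pi}=K_s$. Hence $K^{t+\pi}=K^t$ and $\cR_t\subseteq\cR_{t+\pi}$ for all $t\ge s_0$. As the sizes $|\cR_t|$ are bounded, $\bigcup_t\cR_t$ is finite. A transition of $\mathcal C_S$ at time $t\ge s_0$ depends only on the state, the letter and $K^{t+1}$. So $\mathcal C_S$ can be implemented on the finite set $\bigcup_t\cR_t$ with ultimately periodic advice. \qed
\end{proof}

\begin{theorem}\label{thm:regular}
A language of infinite words is $\omega$-regular if and only if it is Borel, has finite index, and has finitely many quotients.
\end{theorem}
\begin{proof}
The language of a DPA has at most one quotient per state, and has the other two properties by Theorem~\ref{thm:main}.

Conversely, let $L$ have the three properties. The set $\cQ_{t+1}$ is determined by $\cQ_t$, and there are finitely many such sets. So the sequence $(\cQ_t)_t$ is ultimately periodic, with some period $\pi$. Choose $\nu_t$ and $\delta_t$ ultimately periodic with period $\pi$. Then $\widehat L$ is $\pi$-periodic, because (\ref{eq:hat}) is only required for almost all $t$.

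Apply Lemma~\ref{lem:periodic} repeatedly, with $\widehat L$ in the role of $L$. All sets $Z_i$ in the chain of $\widehat L$ are $\pi$-periodic and $\omega$-regular. By Lemma~\ref{lem:chain}, $\widehat L$ is a finite Boolean combination of them. Finally, $L$ is the preimage of $\widehat L$ under the map $x\mapsto\widehat x$, which is now computed by a finite letter-to-letter transducer. \qed
\end{proof}

Call a letter $e$ \emph{neutral} for $L$ if inserting one occurrence of $e$ never affects membership. The following corollary includes the counterpart for infinite words of the neutral-letter theorem of \cite{FP17}.

\begin{corollary}\label{cor:noadvice}
Let $L$ be regular with advice. If $L$ has finitely many quotients, then it is $\omega$-regular. This holds in particular if $L$ is prefix-independent or has a neutral letter.
\end{corollary}
\begin{proof}
The first claim follows from Theorems~\ref{thm:main} and~\ref{thm:regular}. A prefix-independent language has one quotient. If $e$ is neutral, then $(pe)^{-1}L=p^{-1}L$, so $\cQ_t\subseteq\cQ_{t+1}$. By Lemma~\ref{lem:quot} there are finitely many quotients. \qed
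\end{proof}

\section{Limits of the Characterization}\label{sec:limits}

\paragraph{{\bf Quotients and index}}
Neither finiteness condition of Theorem~\ref{thm:regular} can be dropped. If $\alpha$ is not ultimately periodic, then $\{\alpha\}$ is regular with advice, hence Borel and of finite index, but it is not $\omega$-regular. The language $L_{\mathrm{unb}}$ is Borel and has one quotient, but it is not $\omega$-regular. By Corollary~\ref{cor:noadvice} it is not regular with any advice.

\paragraph{{\bf The Borel hypothesis}}
The topological hypothesis is needed both in Theorem~\ref{thm:main}(c) and in Theorem~\ref{thm:regular}.

\begin{lemma}
There is a prefix-independent language $L$ with $\ind(L)\le2$ that is not Borel.
\end{lemma}
\begin{proof}
Let $\cV$ be a non-principal ultrafilter on $\N$. We say ``for most $m$'' for ``for all $m$ in some member of $\cV$''. Call $x\in\{0,1\}^\omega$ \emph{active} at $n\in\mathbb Z$ if $x(2^m+n)=1$ for most $m$. Let $L$ be the set of words that are active at some $n$. It is prefix-independent. Its preimage under the continuous map that sends $X\subseteq\N$ to the characteristic word of $\{2^m\mid m\in X\}$ is $\cV$. A non-principal ultrafilter is not Borel \cite{Kec95}, so neither is $L$.

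Fix a factorization $F$. Put $n,n'\in\mathbb Z$ in the same \emph{cell} if $2^m+n$ and $2^m+n'$ lie in the same block for most $m$. Cells are convex subsets of $\mathbb Z$. A cell $C$ defines an ultrafilter $\cU_C$ on $F$: for any $n\in C$, it consists of the sets that contain the block of $2^m+n$ for most $m$.

We claim that there are pairwise disjoint sets $J_C\in\cU_C$. Say that the position $2^m+n$ has \emph{offset} $n$ if $|n|<2^{m-3}$. A position has at most one offset. Let $J_C$ consist of the blocks whose first position has offset $\min C$ and whose last position has offset $\max C$, where a requirement is omitted if the extremum does not exist. Then $J_C\in\cU_C$. Two of these sets can meet only if one cell has no minimum and the other has no maximum. There is at most one such pair of cells. For most $m$ their blocks are a fixed number $d\ge1$ of blocks apart, so numbering the blocks modulo $d+1$ separates their ultrafilters. We shrink these two sets accordingly.

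Let $J(x)$ be the union of the $J_C$ such that $x$ is active somewhere in $C$. Thus $J(x)\in\cU_C$ iff $x$ is active in $C$. Given $x$ and $y$, let $J$ be the set of blocks lying in both or in neither of $J(x)$ and $J(y)$. Let $z'$ arise from $z$ by substituting $y$ for $x$ on $J'\subseteq J$. If $J'\notin\cU_C$, then $z$ and $z'$ are active at the same points of $C$. If $J'\in\cU_C$, then $z$ is active in $C$ iff $x$ is, iff $y$ is, iff $z'$ is. So $x$ and $y$ are interchangeable on $J$. For any ultrafilter $\cU$, the class of $x$ is therefore determined by whether $J(x)\in\cU$. \qed
\end{proof}

\paragraph{{\bf The role of ultrafilters}}
One might hope for a simpler condition: among sufficiently many words, two are interchangeable on an infinite subset of any given infinite set of blocks. This is too weak, even for Borel tail languages.

\begin{example}
Let $h:\N\to\N$ take every value infinitely often. Let $L\subseteq\{0,1\}^\omega$ consist of the words such that $h$ is bounded on the positions carrying a $1$. This is an $F_\sigma$ tail language. The \emph{height} of a segment is the largest value of $h$ on its $1$'s, or $0$ if it has none.

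Given three words and infinitely many blocks, pass to an infinite set $J$ of these blocks along which the heights of each word are either bounded or tend to infinity. Two of the words behave alike, and they are interchangeable on $J$. Indeed, finitely many substitutions never matter, and neither do substitutions of bounded height. If the heights tend to infinity and infinitely many substitutions are made, the word is outside $L$ both before and after.

However, $L$ has no safe set. By (S1), a safe set contains for every $i$ a one-letter segment $1$ of height $i$, and these segments form an obstruction. By Proposition~\ref{prop:safe}, $L$ does not have finite index, so it is not regular with advice.
\end{example}

\section{Conclusion}

We have characterized the languages of infinite words that are regular with advice, and the $\omega$-regular ones, by the finiteness of syntactically defined equivalences together with the Borel property. Three questions remain open. We do not know whether ``Borel'' can be weakened to ``analytic'', since our proof applies (T1) to subsets of both $L$ and its complement. The number of states needed for index $k$ lies between $2^{\Omega(k)}$ and $2^{\mathcal O(k^6)}$, and we have not determined it exactly. Finally, our arguments do not cover infinite trees.

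\appendix

\section{Proof of Proposition \ref{prop:safe}}\label{app:safe}

As in Section~\ref{sec:hull}, $L$ has finite index. We start with a consequence of Lemma~\ref{lem:pair}. Call a set $E$ of segments \emph{thick} if, for every $s$ and all sufficiently large $t$, it has a member with domain $[s,t)$. Given an ordered collection of thick sets, the lemma finds one of them whose members can be traded for members of sets arbitrarily far above it.

\begin{lemma}\label{lem:anchor}
Let $(T,\sqsubseteq)$ be a non-empty countable partial order, and let $E_\sigma$ be a thick set for each $\sigma\in T$. There are $\sigma\in T$ and a harmless family $(u_j,v_j)_{j\in\N}$ such that
\begin{itemize}
\item[(i)] $u_j\in E_\sigma$ for all $j$;
\item[(ii)] for every $\rho\sqsupseteq\sigma$, infinitely many $v_j$ belong to $\bigcup_{\tau\sqsupseteq\rho}E_\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
Enumerate the finite non-empty lists over $T$ as $\lambda_0,\lambda_1,\dots$, with every list occurring infinitely often. Entries are numbered from $0$. By thickness we can choose intervals $I_0<I_1<\cdots$ and, for every entry $\lambda_j(a)$, a segment $u_{j,a}\in E_{\lambda_j(a)}$ with domain $I_j$. Lemma~\ref{lem:pair} yields $k$ and indices $a_j<b_j\le k$. From now on consider only those $j$ for which $\lambda_j$ has length $k+1$, and put $\sigma_j=\lambda_j(a_j)$ and $\tau_j=\lambda_j(b_j)$.

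We claim that some $\sigma$ has the following property: for every $\rho\sqsupseteq\sigma$ there are infinitely many $j$ with $\sigma_j=\sigma$ and $\tau_j\sqsupseteq\rho$. Otherwise, for every $\sigma$ there is an element $g(\sigma)\sqsupseteq\sigma$ such that only finitely many $j$ satisfy $\sigma_j=\sigma$ and $\tau_j\sqsupseteq g(\sigma)$. Take any $\theta\in T$. The list
\[
\theta\sqsubseteq g(\theta)\sqsubseteq\cdots\sqsubseteq g^k(\theta)
\]
equals $\lambda_j$ for infinitely many $j$, and infinitely many of these $j$ have the same pair $(a_j,b_j)=(a,b)$. For all of them, $\sigma_j=g^a(\theta)$ and $\tau_j=g^b(\theta)\sqsupseteq g(g^a(\theta))$. This contradicts the choice of $g$.

For $\sigma$ as in the claim, the pairs $(u_{j,a_j},u_{j,b_j})$ with $\sigma_j=\sigma$ form the required family. \qed
\end{proof}

\begin{restated}{prop:safe}
Every compatible Borel set has a safe set.
\end{restated}

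\begin{proof}
Let $A$ be compatible and Borel. If $A$ is empty, take $S=\emptyset$, so assume it is not. All obstructions below are obstructions for $A$. For $P\subseteq\Sigma^\omega$, let $\Seg(P)$ be the set of all segments of words of $P$. Call $P$ \emph{clean} if no subset of $\Seg(P)$ is an obstruction. A finite union of clean sets is clean, because infinite subsets of obstructions are obstructions.

\medskip\noindent
\emph{Step 1: $A$ is covered by countably many clean sets.}
We use a kernel argument of the kind found in \cite{Sol94,Tod96}. By (T1) there is a continuous surjection $f:\N^\N\to A$. For $\sigma\in\N^*$, let $\langle\sigma\rangle$ be the set of infinite sequences that extend $\sigma$. Let $W$ be the union of those $\langle\sigma\rangle$ whose image under $f$ is covered by countably many clean sets. Then $f(W)$ is itself covered by countably many clean sets. It suffices to show that $Y=\N^\N\setminus W$ is empty.

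Suppose it is not. Let $T=\{\sigma\mid\langle\sigma\rangle\cap Y\neq\emptyset\}$, ordered by the prefix relation, and let $P_\sigma=f(\langle\sigma\rangle\cap Y)$ for $\sigma\in T$. No $P_\sigma$ is clean. Otherwise the inclusion $f(\langle\sigma\rangle)\subseteq P_\sigma\cup f(W)$ would give $\langle\sigma\rangle\subseteq W$. So we can fix an obstruction $B_\sigma\subseteq\Seg(P_\sigma)$ for every $\sigma\in T$.

Let $E_\sigma$ consist of the members of $\Seg(P_\sigma)$ that have a subsegment in $B_\sigma$. This set is thick. Indeed, given $s$, some word $x\in P_\sigma$ contains a member of $B_\sigma$ starting after $s$, and then the restriction of $x$ to $[s,t)$ is in $E_\sigma$ for all large $t$.

Take $\sigma$ and $(u_j,v_j)_j$ from Lemma~\ref{lem:anchor}. The segments $u_j$ are disjoint and each has a subsegment in $B_\sigma$, so they form an obstruction. By Lemma~\ref{lem:transfer}, so do the $v_j$. We reach a contradiction by constructing a word of $A$ that contains infinitely many $v_j$.

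Put $\rho_0=\sigma$. Given $\rho_i\in T$ with $\rho_i\sqsupseteq\sigma$, choose an index $j_i$, larger than all those chosen before, such that $v_{j_i}\in E_\tau$ for some $\tau\sqsupseteq\rho_i$. Then $f(\xi)$ contains $v_{j_i}$ for some $\xi\in\langle\rho_i\rangle\cap Y$. By continuity, $\xi$ has a prefix $\rho_{i+1}$, longer than $\rho_i$, such that every word of $f(\langle\rho_{i+1}\rangle)$ contains $v_{j_i}$. We have $\rho_{i+1}\in T$ because $\xi\in Y$. The $\rho_i$ are prefixes of one sequence $\xi^*\in\N^\N$, and the word $f(\xi^*)\in A$ contains every $v_{j_i}$.

\medskip\noindent
\emph{Step 2: finitely many clean sets provide a safe set.}
Let $P_0,P_1,\dots$ be clean sets covering $A$, and put $S_n=\Seg(P_0\cup\dots\cup P_n)$. These sets increase with $n$, are closed under subsegments, and satisfy (S2). We show that one of them satisfies (S1).

Otherwise, for every $n$ some word $x_n\in A$ has segments outside $S_n$ that start arbitrarily late. Let $E_n$ be the set of segments of $x_n$ outside $S_n$. It is thick, since $S_n$ is closed under subsegments. Apply Lemma~\ref{lem:anchor} to the order $(\N,\le)$. We obtain a number $n$ and a harmless family $(u_j,v_j)_j$ such that all $u_j$ are segments of $x_n$ and, for every $m$, infinitely many $v_j$ lie outside $S_m$. Passing to a subfamily, we may assume $v_j\notin S_j$ for all $j$.

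Every word of $A$ lies in some $P_m$, and then it contains no $v_j$ with $j\ge m$. So the $v_j$ form an obstruction. By Lemma~\ref{lem:transfer}, so do the $u_j$. But $x_n\in A$ contains all of them, a contradiction. \qed
\end{proof}

\section{Proof of Proposition \ref{prop:base}}\label{app:base}

\begin{restated}{prop:base}
Let $S$ be a safe set for a compatible set. There is a number $\kappa\le\ind(L)$ such that, for every sufficiently large $s_0$ and all $t\ge s_0$, the family $\cR_t$ has a base of size at most $\kappa$. In particular, $|\cR_t|\le2^\kappa$.
\end{restated}

\begin{proof}
Let $u,v$ be segments with the same domain $I\subseteq[s,\infty)$. A \emph{separating extension} extends both, by the same letters, to an interval $I'\supseteq I$, in such a way that exactly one of the two results is in $S$. Write $u\sim_s v$ if there is no separating extension with $I'\subseteq[s,\infty)$. This is an equivalence relation on the segments with domain $I$. Let $\kappa(s)$ be the supremum of its number of classes over all intervals $I\subseteq[s,\infty)$. The sequence $\kappa(s)$ is non-increasing in $\N\cup\{\infty\}$, so it is eventually equal to some $\kappa$.

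\medskip\noindent
\emph{Step 1: $\kappa$ is finite and at most $\ind(L)$.}
Since $\kappa(s)\ge\kappa$ for all $s$, we can successively choose intervals $D_0<D_1<\cdots$, intervals $I_j\subseteq D_j$, and $\min(\kappa,j+1)$ segments $u_{j,0},u_{j,1},\dots$ with domain $I_j$, any two of which have a separating extension inside $D_j$. Let $k$ and $a_j<b_j\le k$ be given by Lemma~\ref{lem:pair}.

Suppose that $\kappa>k$. For every $j\ge k$, a separating extension turns $u_{j,a_j}$ and $u_{j,b_j}$, in some order, into segments $u'_j\in S$ and $v'_j\notin S$ inside $D_j$. The family $(u'_j,v'_j)_{j\ge k}$ is harmless, because it only exchanges $u_{j,a_j}$ and $u_{j,b_j}$. By Lemma~\ref{lem:safe}, the $v'_j$ form an obstruction and the $u'_j$ do not. This contradicts Lemma~\ref{lem:transfer}. Hence $\kappa\le k\le\ind(L)$.

\medskip\noindent
\emph{Step 2: the base.}
Let $s_0$ satisfy $\kappa(s_0)=\kappa$, and let $t\ge s_0$. Partition $\Sigma^\omega$ by putting two words in the same part if they belong to the same members of $\cR_t$. The parts form a base. We show that there are at most $\kappa$ of them.

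Suppose that $y_0,\dots,y_\kappa$ lie in distinct parts. The family $\cR_t$ is finite and consists of closed sets. So there is an $\ell\ge1$ such that, whenever $y_a\notin R\in\cR_t$, no word of $R$ has the same first $\ell$ letters as $y_a$. Place the prefixes of length $\ell$ of the $y_a$ on the interval $[t,t+\ell)$. For some $a\ne b$, the prefix $u$ of $y_a$ and the prefix $v$ of $y_b$ become $\sim_{s_0}$-equivalent.

By symmetry we may assume that some $R=p^{-1}K_s\in\cR_t$ contains $y_a$ but not $y_b$. Write $y_a=uy$. Since $S$ is closed under subsegments, a word is in $K_s$ iff its restriction to $[s,t')$ is in $S$ for all $t'\ge t+\ell$. As $s_0\le s\le t$, the membership $puy\in K_s$ therefore implies $pvy\in K_s$. So $vy\in R$, contrary to the choice of $\ell$. \qed
\end{proof}

\section{Proof of Proposition \ref{prop:baire}}\label{app:baire}

\begin{restated}{prop:baire}
Let $L$ be a Borel tail language, and let $Z=\hull(A)$ for a non-empty set $A$ that has a safe set. Then $\hull(Z\cap L)\neq Z$ or $\hull(Z\setminus L)\neq Z$.
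\end{restated}

\begin{proof}
Let $S$ be a safe set for $A$, so that $Z=\bigcup_sK_s$. If both hulls were equal to $Z$, then $Z\cap L$ and $Z\setminus L$ would have the same obstructions as $A$. By (S2), it is therefore enough to find inside $S$ an obstruction for one of these two sets. We build segments that force genericity whatever precedes them, as in Talagrand's description of meagre filters \cite{Tal80}.

Let $L^s$ be the common quotient of $L$ by the finite words of length $s$. The start language $K^s$ is closed, and it is non-empty for all large $s$. By (T2) it then has a portion in which $L^s$ is meagre or comeagre. Call $s$ \emph{good} if $K^s$ has a portion in which $L^s$ is comeagre. The statement is symmetric in $L$ and its complement, so we may assume that infinitely many $s$ are good.

For every $r$, let $G_r$ be the union of the portions of $K_r$ in which $L$ is comeagre. There are countably many portions, so $G_r\setminus L$ is meagre in $K_r$. Hence there are sets
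\[
G_r\supseteq O_{r,0}\supseteq O_{r,1}\supseteq\cdots,\qquad\bigcap_nO_{r,n}\subseteq L,
\]
each of them open in $K_r$ and dense in $G_r$.

Fix a good $s$, and a non-empty finite word $u$ such that $K^s\cap u\Sigma^\omega$ is a portion in which $L^s$ is comeagre. We go through the finitely many pairs $(r,p)$ with $r\le s$ and $p\in\Sigma^s$. For each pair we extend $u$, keeping $K^s\cap u\Sigma^\omega$ non-empty, so that
\begin{equation}\label{eq:force}
K_r\cap pu\Sigma^\omega\subseteq O_{r,s}.
\end{equation}
Such extensions preserve (\ref{eq:force}) for the earlier pairs, and $L^s$ stays comeagre in $K^s\cap u\Sigma^\omega$. Let $R=p^{-1}K_r$. This is a closed subset of $K^s$, because $K_r\subseteq K_s$. There are two cases.
\begin{itemize}
\item Some word of $K^s\cap u\Sigma^\omega$ is outside $R$. Extend $u$ along this word until $R\cap u\Sigma^\omega=\emptyset$. The left side of (\ref{eq:force}) is then empty.
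\item $K^s\cap u\Sigma^\omega=R\cap u\Sigma^\omega$. The map $y\mapsto py$ is a homeomorphism from this set onto $K_r\cap pu\Sigma^\omega$, and $y\in L^s$ iff $py\in L$. So $K_r\cap pu\Sigma^\omega$ is a portion of $K_r$ included in $G_r$. Since $O_{r,s}$ is open and dense in $G_r$, we can extend $u$ so that the left side of (\ref{eq:force}) is non-empty and included in $O_{r,s}$. Then $K^s\cap u\Sigma^\omega$ is non-empty as well.
\end{itemize}
Let $u_s$ be the final word $u$, placed as a segment starting at $s$. It belongs to $S$, since $K^s\cap u\Sigma^\omega\neq\emptyset$.

Choose infinitely many good $s$ for which the segments $u_s$ have disjoint domains. Let $y\in Z$ contain infinitely many of them, and take $r$ with $y\in K_r$. By (\ref{eq:force}), $y\in O_{r,s}$ for infinitely many $s$. These sets decrease, so $y\in L$. Thus the chosen segments form an obstruction for $Z\setminus L$ inside $S$. \qed
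\end{proof}

\end{document}
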